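\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathfrak{H}_2}
\newcommand{\co}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Lange--Sernesi theorem\\[1ex]
on abelian surfaces of type $(1,3)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Introduction}

Let $A$ be a complex abelian surface and $L$ an ample line bundle of type $(1,3)$ on it. Unless $(A,L)$ is a polarized product, the net $\Pe_2=|L|$ gives a covering $\vp:A\to\Pe_2^\ast$ of degree 6. Two plane curves are attached to it. One is the branch curve $B\subset\Pe_2^\ast$. The other is the closure $V\subset\Pe_2$ of the Severi variety $V_{L,1}$ of members of $|L|$ whose only singularity is one node. By a theorem of Lange and Sernesi ([LS], Theorem 5.6), for general $(A,L)$ both curves are irreducible of degree 18, with 72 flexes and 36 bitangents. Their singularities are 72 cusps and 36 nodes, where pairs of nodes are allowed to merge into tacnodes.

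This note gives a short proof, which also excludes tacnodes on both curves. The idea is that the numerical invariants leave no room for other singularities. If a plane curve of degree 18, class 18 and genus 28 has 36 points with more than one branch, then these points are nodes and the remaining singularities are 72 cusps. So it is enough to exhibit 36 crossings on $V$ and 36 on $B$. In both cases they come from the $\binom92$ intersection points of the flex tangents of a plane cubic.
\medskip

The proof in [LS] classifies the singular members of $|L|$, studies their deformations, determines the whole discriminant of a special surface taken from [BL], and excludes line components of $V$ case by case. None of these steps is needed here. The closest later work is by Catanese and Sernesi [CS]. Taking the theorem as known, they remove the tacnodes from $V$ by showing that the 36 crossings of the special discriminant survive deformation. Lemma 1.2 and the idea of Proposition 3.1 are theirs, and both are proved again below. Here that observation is used to prove the theorem itself, and it is given a counterpart for $B$.

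Two further ingredients have precedents. Hurwitz' formula is applied to ten 2-division points in [BS], \S 3, to show that a smooth curve of genus 4 is hyperelliptic; we use the same count to prove smoothness. The expansion of theta functions near a product is classical (see [FGS], \S 4). It leads us to the tangent scroll of an elliptic curve, a degeneration known in type $(1,5)$ from [BHM].
\medskip

Section 1 contains two lemmas on plane curves. In section 2 we show that the ramification curve of $\vp$ is smooth of genus 28 and study its map to $|L|$. The crossings are constructed in section 3, and the theorem is deduced in section 4.

\heading{\S 1. Generalities on plane curves}

Let $X$ be a reduced irreducible plane curve which is not a line. Its {\it class} is the degree of the dual curve $X^\vee$. A branch of $X$ has {\it type} $(a,b)$ if it has multiplicity $a$ and meets its tangent with multiplicity $b$. We use the following classical facts (see [GH], \S 2.4). The tangent line map from $X$ to $X^\vee$ is birational, $X^{\vee\vee}=X$, and a branch of type $(a,b)$ corresponds to a branch of type $(b-a,b)$.

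As in Pl\"ucker's formulas, flexes and bitangents refer to branches. A {\it flex} is a branch of type $(1,b)$ with $b\ge3$, and a {\it bitangent} is a line tangent to two different branches. {\it Nodes} and {\it cusps} are always ordinary, with local equations $y^2=x^2$ and $y^2=x^3$.

\begin{statement}{Lemma 1.1}
Suppose that $X$ has degree $18$, class $18$ and geometric genus $28$, and that it has at least $36$ points with more than one branch. Then the singularities of $X$ are exactly $36$ nodes and $72$ cusps.
\end{statement}

\begin{pf}
For $p\in X$ let $m_p$ be the multiplicity, $r_p$ the number of branches and $\delta_p$ the delta invariant. Project the normalization of $X$ from a general point of the plane. This map of degree 18 is simply ramified at 18 points of tangency, and each branch of multiplicity $a$ contributes a further $a-1$ to the ramification. Hurwitz' formula and the genus formula give
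$$
\sum_p(m_p-r_p)=54+36-18=72,\qquad \sum_p\delta_p=\binom{17}{2}-28=108 .
$$
Since $\delta_p\ge\binom{m_p}{2}\ge m_p-1$, we obtain
$$
108=\sum_p\delta_p\ \ge\ \sum_p(m_p-1)=72+\sum_p(r_p-1)\ \ge\ 108 .
$$
Hence $\delta_p=\binom{m_p}{2}=m_p-1$ for every $p$. At a singular point this means $m_p=2$ and $\delta_p=1$, so $p$ is a node or a cusp. There are $\sum(m_p-r_p)=72$ cusps and $\sum(r_p-1)=36$ nodes.
\end{pf}

\begin{statement}{Lemma 1.2}
Let $E$ be a smooth plane cubic with $j(E)\ne0$, with flexes $e_1,\dots,e_9$ and flex tangents $T_1,\dots,T_9$. The $36$ points $T_i\cap T_j$, $i<j$, are distinct and do not lie on $E$.
\end{statement}

\begin{pf}
They are not on $E$ because $T_i\cap E=\{e_i\}$. Suppose three flex tangents pass through a point. Projection from it is a triple covering $E\to\Pe_1$, totally ramified at three points and, by Hurwitz' formula, unramified elsewhere. Its monodromy is generated by 3-cycles, so the covering is cyclic. Thus $E$ has an automorphism of order 3 with a fixed point, and $j(E)=0$.
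\end{pf}

\heading{\S 2. The ramification curve}

We fix notation and recall some standard facts (see [CAV], Chapter 8 and \S 10.1). Put $\e(x)=\exp(2\pi ix)$ and $D=\operatorname{diag}(1,3)$. For $\tau$ in the Siegel space $\Hs$ let $A_\tau=\C^2/(\tau\Z^2+D\Z^2)$, with coordinates $v=(z,w)$ on $\C^2$. The functions
$$
\theta_k(v,\tau)=\sum_{n\in\Z\times(\Z+k/3)}\e\big(\tfrac12\,n\cdot\tau n+n\cdot v\big),\qquad k\in\Z/3,
$$
form a basis of the sections of a line bundle $L_\tau$ of type $(1,3)$. For $a,b\in\Z^2$ they satisfy
$$
\theta_k(-v)=\theta_{-k}(v),\qquad
\theta_k(v+\tau a+Db)=\e\big(-\tfrac12\,a\cdot\tau a-a\cdot v\big)\,\theta_k(v).
\eqno(1)
$$
Up to translation, every $(A,L)$ of type $(1,3)$ is isomorphic to some $(A_\tau,L_\tau)$. The surface $A_\tau$ has Picard number one for a dense set of $\tau$. The system $|L|$ is base point free unless $(A,L)$ is a polarized product of elliptic curves.

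When $|L|$ is base point free, the vector $\theta=(\theta_0,\theta_1,\theta_2)$ defines the finite map $\vp$, of degree $L^2=6$. Its ramification divisor $R$ has the equation
$$
J=\det(\theta,\partial_z\theta,\partial_w\theta)=0 .
$$
So $R\in|3L|$, $L\cdot R=18$ and $R^2=54$. We give $B=\vp(R)$ the reduced structure.

A property holds for {\it general} $(A,L)$ if it holds on a nonempty Zariski open subset of the moduli space. This space is an irreducible variety and a quotient of $\Hs$. The properties asserted in Propositions 2.1, 3.1 and 3.2 define constructible subsets of it, by Chevalley's theorem applied to a universal family with level structure. It therefore suffices to check each of them on a Zariski dense set. Both the surfaces of Picard number one and the image of any nonempty open subset of $\Hs$ are such sets.

\begin{statement}{Proposition 2.1}
For general $(A,L)$ the divisor $R$ is a smooth irreducible curve of genus $28$.
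\end{statement}

\begin{pf}
Assume that $A$ has Picard number one. By (1), the substitution $v\mapsto-v$ exchanges two components of $\theta$, so $J$ is an odd function. For a half period $h=\frac12(\tau a+Db)$, formula (1) then gives
$$
J(h+v)=-(-1)^{a\cdot b}\,\e(-3a\cdot v)\,J(h-v).
$$
Comparing the terms of lowest order in $v$, we see that $R$ has odd multiplicity at the ten 2-division points with $a\cdot b$ even.

The group $K\cong(\Z/3)^2$ of translations preserving $L$ also preserves $R$. So $R$ is the pullback of a symmetric divisor $\overline R$ on $A/K$, with $\overline R^2=54/9=6$ and $p_a(\overline R)=4$. Since $A/K$ has Picard number one and 6 is square free, $\overline R$ generates the N\'eron--Severi group. Hence it is reduced and irreducible.

As $K$ has odd order, the ten points above have distinct images in $A/K$. At each of them $-1$ permutes the branches of $\overline R$, and it must fix one because the multiplicity is odd. Thus $-1$ induces on the normalization of $\overline R$ a nontrivial involution with at least ten fixed points. The genus $g$ of the normalization therefore satisfies $2g-2\ge-4+10$, that is, $g\ge4=p_a(\overline R)$. So $\overline R$ is smooth, and so is its \'etale covering $R$. Being ample, $R$ is connected, and its genus is $1+\frac12R^2=28$.
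\end{pf}

\begin{statement}{Proposition 2.2}
For general $(A,L)$ and every $x\in R$ there is exactly one curve $\gamma(x)\in|L|$ singular at $x$, and no member of $|L|$ is singular outside $R$. The map $\gamma:R\to\Pe_2$ is a morphism with $\deg\gamma^\ast\co(1)=18$. For general $x\in R$, the line of $\Pe_2^\ast$ corresponding to $\gamma(x)$ is the tangent to $B$ at $\vp(x)$.
\end{statement}

\begin{pf}
The pullback of a line is singular at $x$ if and only if the line passes through $\vp(x)$ and its tangent space contains the image of $d\vp_x$. This is impossible outside $R$. Along $R$ the rank of $d\vp$ is exactly one, since at a zero of $d\vp$ the Jacobian would vanish to second order and $R$ would be singular. This proves everything except the statement on the degree.

Choose a constant vector field $\xi$ on $A$ such that the section $d\vp(\xi)$ of $\vp^\ast T_{\Pe_2^\ast}$ does not vanish identically on $R$. Its zero scheme $Z$ is a subscheme of $R$. Hence it is finite, of length $c_2(\vp^\ast T_{\Pe_2^\ast})=6\cdot3=18$. On $R\setminus Z$ the map $\gamma$ is given by $\theta\wedge\xi\theta$. The three components of this vector are sections of $L^{\otimes2}$, and they generate the ideal of $Z$. So $\gamma^\ast\co(1)=L^{\otimes2}|_R(-Z)$, which has degree $36-18=18$.
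\end{pf}

\heading{\S 3. Two special abelian surfaces}

In this section $E$, $e_i$ and $T_i$ are as in Lemma 1.2. We deform two special polarized surfaces. For the first the lines $T_i$ appear in $\Pe_2$, and for the second they appear in $\Pe_2^\ast$.

\begin{statement}{Proposition 3.1}
For general $(A,L)$ at least $36$ members of $|L|$ have two or more nodes.
\end{statement}

\begin{pf}
Take $E\subset\Pe_2$ with a flex as origin, and let
$$
A_0=\{(a,b,c)\in E^3\mid a+b+c=0\}\cong E\times E .
$$
Sending a triple to the line which cuts it out on $E$ defines a finite morphism $A_0\to\Pe_2^\ast$ of degree 6. The pullback $L_0$ of $\co(1)$ is ample with $L_0^2=6$. So it is of type $(1,3)$ and $|L_0|=\Pe_2$. The curve $C_p$ corresponding to $p\in\Pe_2$ consists of the triples cut out by the lines through $p$. It is reduced, because a general such line is transversal to $E$.

Let $p\in T_i\setminus\{e_i\}$. In a suitable local coordinate $s$ at $e_i$, the projection of $E$ from $p$ is $s\mapsto s^3$. Near $x_i=(e_i,e_i,e_i)$ the curve $C_p$ therefore consists of the two transversal branches $(s,\rho s,\rho^2s)$ and $(s,\rho^2s,\rho s)$, where $\rho=\e(1/3)$. So $C_p$ has a node at $x_i$.

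Now identify $(A_0,L_0)$ with some $(A_{\tau^0},L_{\tau^0})$, lift the points $x_i$ to $\C^2$, and fix $p=T_i\cap T_j$. Consider the functions $f_{q,\tau}(v)=\sum q_k\theta_k(v,\tau)$, where $q$ varies near $p$ in an affine chart of $\Pe_2$ and $\tau$ varies near $\tau^0$. By the implicit function theorem, the nondegenerate critical point $x_i$ of $f_{p,\tau^0}$ extends uniquely to a holomorphic family of nondegenerate critical points of the $f_{q,\tau}$. Let $c_i(q,\tau)$ be the critical value. Whenever it vanishes, the curve $f_{q,\tau}=0$ has a node near $x_i$.

The function $c_i(\cdot,\tau^0)$ vanishes on $T_i$. Its differential at $p$ is $\sum\theta_k(x_i,\tau^0)\,dq_k$, which is not zero because $x_i$ is not a base point. The same holds for $c_j$ and $T_j$. As $T_i$ and $T_j$ are transversal, the equations $c_i=c_j=0$ have a solution $q$ near $p$ for every $\tau$ near $\tau^0$. This is a member of $|L_\tau|$ with nodes near $x_i$ and $x_j$. By Lemma 1.2 we obtain 36 distinct such members for all $\tau$ in a neighbourhood of $\tau^0$.
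\end{pf}

\begin{statement}{Proposition 3.2}
For general $(A,L)$ there are at least $36$ points at which $B$ has two branches with distinct tangents.
\end{statement}

\begin{pf}
Write
$$
\tau=\begin{pmatrix}\tau_1&2\pi i\ve\\ 2\pi i\ve&\tau_2\end{pmatrix}.
$$
For $\ve=0$ the series factor as $\theta=\vartheta(z)\,u(w)$. Here $\vartheta$ is Jacobi's theta function of modulus $\tau_1$, which has a simple zero at $z_0=\frac12(1+\tau_1)$. The vector $u=(u_0,u_1,u_2)$ embeds $\C/(\tau_2\Z+3\Z)$ as a cubic in $\Pe_2^\ast$. Termwise differentiation gives the heat equation $\partial_\ve\theta=\partial_z\partial_w\theta$, so
$$
\theta=\vartheta(z)\,u(w)+\ve\,\vartheta'(z)\,u'(w)+O(\ve^2).
$$
It follows that
$$
F(t,w,\tau)=\frac{\theta(z_0+\ve t,w,\tau)}{\ve\,\vartheta'(z_0)}
\qquad\text{and}\qquad
\Delta=\det(F,\partial_tF,\partial_wF)
$$
are holomorphic on all of $\C^2\times\Hs$. For $\ve=0$ their values are
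$$
F=t\,u(w)+u'(w),\qquad \Delta=-\det(u,u',u'').
\eqno(2)
$$
Let $U\subset\Hs$ be the dense open set where $\ve\neq0$ and $|L_\tau|$ is base point free. For $\tau\in U$ the map to $\Pe_2^\ast$ given by $F$ is just $\vp$ in the coordinates $(t,w)$. It therefore sends the curve $\Delta=0$ into $B$.

Fix a diagonal $\tau^0$ whose cubic $E$ has $j(E)\ne0$, and let $w_i\in\C$ represent the flex $e_i$. The flexes of a cubic have type $(1,3)$, so the Wronskian $\det(u,u',u'')$ has a simple zero at $w_i$. By (2), for $\tau=\tau^0$ the function $\Delta$ vanishes simply along the line $w=w_i$, and $F$ maps this line isomorphically onto $T_i\setminus\{e_i\}$.

Let $p=T_i\cap T_j$. Since $p\notin E$, there are small discs in the lines $w=w_i$ and $w=w_j$ whose images cross transversally at $p$. By the implicit function theorem these discs deform holomorphically with $\tau$ inside the curve $\Delta=0$, and their images continue to cross transversally at a point near $p$. For $\tau\in U$ both images lie in $B$. By Lemma 1.2 we obtain 36 distinct crossings of $B$ for all $\tau\in U$ near $\tau^0$.
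\end{pf}

\heading{\S 4. The general case}

We now combine the results of \S 2 and \S 3 with Lemma 1.1.

\begin{statement}{Theorem 4.1}
For a general abelian surface $(A,L)$ of type $(1,3)$, the branch curve $B$ and the closure $V$ of the Severi variety $V_{L,1}$ are mutually dual irreducible curves of degree $18$ and geometric genus $28$. The singularities of each are exactly $72$ cusps and $36$ nodes, and each has $72$ flexes and $36$ bitangents.
\end{statement}

\begin{pf}
By Proposition 2.1, $B$ is irreducible. If $R\to B$ has degree $d$, then $d\cdot\deg B=L\cdot R=18$. An irreducible plane curve of degree at most 9 has at most 28 singular points, whereas $B$ has at least 36 by Proposition 3.2. So $d=1$, and $B$ has degree 18 and normalization $R$. By Proposition 2.2, $\gamma(R)=B^\vee$, the map $\gamma:R\to B^\vee$ is birational, and $\deg B^\vee=18$.

The singular points of a curve $C\in|L|$ are the points of $\gamma^{-1}(C)$. So $B^\vee$ is the set of all singular members of $|L|$, and its general member has only one singular point. The condition that $x$ be a node of $\gamma(x)$ is the nonvanishing of a Hessian. It is therefore Zariski open on $R$, and it holds somewhere by Proposition 3.1. Hence $V_{L,1}$ is dense in $B^\vee$, that is, $V=B^\vee$.

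Thus both $B$ and $V$ have degree 18, class 18 and geometric genus 28. Both have at least 36 points with more than one branch. For $B$ this is Proposition 3.2. For $V$ it follows from Proposition 3.1, because $\gamma$ is the normalization of $V$. By Lemma 1.1 the singularities of each curve are exactly 72 cusps and 36 nodes.

Finally, the bitangents of either curve are the points of its dual with two branches, so there are 36 of them. A flex, of type $(1,b)$ with $b\ge3$, corresponds to a singular branch of the dual, hence to a cusp. Conversely a cusp has type $(2,3)$ and corresponds to a flex of type $(1,3)$. So each curve has 72 flexes.
\end{pf}

\noindent
{\bf Remark.} The singularities of $V$ do not determine those of $B$ by duality alone, since a tritangent or a higher flex of $V$ would give a point of multiplicity at least three on $B$. This is the reason for using two special surfaces in \S 3.

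\heading{References}

\begin{itemize}
\item[{[BHM]}] W. Barth, K. Hulek, R. Moore: Degenerations of Horrocks--Mumford surfaces, Math. Ann. 277 (1987), 735--755.
\item[{[BL]}] Ch. Birkenhake, H. Lange: A family of abelian surfaces and curves of genus four, Manuscripta Math. 85 (1994), 393--407.
\item[{[BS]}] P. Bor\'owka, G. K. Sankaran: Hyperelliptic genus 4 curves on abelian surfaces, arXiv:1606.09301.
\item[{[CAV]}] H. Lange, Ch. Birkenhake: Complex Abelian Varieties, Grundlehren Math. Wiss. 302, Springer, 1992.
\item[{[CS]}] F. Catanese, E. Sernesi: The Hesse pencil and polarizations of type $(1,3)$ on Abelian surfaces, arXiv:2212.14877.
\item[{[FGS]}] H. Farkas, S. Grushevsky, R. Salvati Manni: An explicit solution to the weak Schottky problem, arXiv:1710.02938.
\item[{[GH]}] P. Griffiths, J. Harris: Principles of Algebraic Geometry, Wiley, 1978.
\item[{[LS]}] H. Lange, E. Sernesi: Severi varieties and branch curves of abelian surfaces of type $(1,3)$, Internat. J. Math. 13 (2002), 227--244; arXiv:math/0104223.
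\end{itemize}

\end{document}
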